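# A short proof of the zero-set theorem for continuous-state branching processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart and Uribe Bravo described the zero set of a continuous-state branching process with immigration. They decomposed the process into a Poisson family of excursions and then applied the Fitzsimmons–Fristedt–Shepp theory of random covering. We prove their full theorem using neither ingredient. The proof starts from the Laplace transform that defines the process and uses the strong Markov property and Doob's inequality. It needs no theory of local times or regenerative sets.

## 1. The theorem

Let

$$
\Psi(z)=bz+cz^2+\int_0^\infty\big(e^{-zx}-1+zx\mathbf 1_{\{x<1\}}\big)\,\nu_1(dx),\qquad
\Phi(z)=\beta z+\int_0^\infty(1-e^{-zx})\,\nu_0(dx),
$$

where $b\in\mathbb R$, $c,\beta\ge0$, $\int(1\wedge x^2)\,\nu_1(dx)<\infty$ and $\int(1\wedge x)\,\nu_0(dx)<\infty$. The CBI$(\Psi,\Phi)$ process of Kawazu and Watanabe [KW] is the Feller process $Y$ on $[0,\infty]$ determined by

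$$
\mathbb E_x\, e^{-\lambda Y_t}=\exp\Big(-xv_t(\lambda)-\int_0^t\Phi(v_s(\lambda))\,ds\Big),\qquad \lambda>0, \tag{1}
$$

where $\partial_tv_t(\lambda)=-\Psi(v_t(\lambda))$ and $v_0(\lambda)=\lambda$. The state $\infty$ is absorbing and $e^{-\infty}=0$. Supercritical and explosive processes are allowed.

As in [FUB], we assume Grey's condition: for some $z_0>0$, we have $\Psi>0$ on $[z_0,\infty)$ and $\int_{z_0}^\infty dz/\Psi(z)<\infty$. This is exactly the condition for the existence of the function $(v_t)_{t>0}$ in the theorem, which is defined by

$$
v_t'=-\Psi(v_t),\qquad v_{0+}=\infty .
$$

Put

$$
u(t)=\exp\Big(\int_t^1\Phi(v_s)\,ds\Big)=\exp\Big(\int_{v_1}^{v_t}\frac{\Phi(z)}{\Psi(z)}\,dz\Big),\qquad U(t)=\int_0^tu(s)\,ds. \tag{2}
$$

The two expressions for $u$ agree by the substitution $z=v_s$. The function $u$ is finite, positive and nonincreasing on $(0,\infty)$.

Write $\mathbb P=\mathbb P_0$, $\mathbb E=\mathbb E_0$ and $\mathcal Z=\overline{\{t\ge0:Y_t=0\}}$.

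**Theorem** ([FUB, Theorem 1]). *Under $\mathbb P$, the following hold.*

**(i)** *$\mathcal Z=\{0\}$ a.s. if and only if $U(1)=\infty$.*

**(ii)** *Suppose that $U(1)<\infty$.*

- **(a)** *$\mathcal Z$ is a.s. the closure of the range of a subordinator with Laplace exponent*
$$L(q)=\Big(\int_0^\infty e^{-qt}u(t)\,dt\Big)^{-1},\qquad q>0.$$
- **(b)** *If $\int_{z_0}^\infty\Phi(z)/\Psi(z)\,dz<\infty$, then $\mathcal Z$ has positive Lebesgue measure a.s. Otherwise it has measure zero a.s.*
- **(c)** *If $\Phi$ is the Laplace exponent of a compound Poisson process, then $\mathcal Z$ is a.s. a union of closed intervals of positive length. Otherwise it a.s. contains no such interval.*

As in [FUB], a subordinator may be killed, that is, sent to $+\infty$. Its range is the set of its finite values.

## 2. Previous work and what is new

The proof in [FUB] has four stages.

1. Following Pitman and Yor [PY], construct a $\sigma$-finite excursion measure for the branching process without immigration.
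2. Show that a Poisson sum of branching paths is a CBI process. This is the spine decomposition.
3. Identify $\mathcal Z$ with a random cutout set in the sense of Mandelbrot [M].
4. Deduce the assertions from three results of Fitzsimmons, Fristedt and Shepp [FFS]: their main theorem, their criterion for positive measure, and their criterion for a union of intervals.

The integral test and the formula for $L$ are thus imported from [FFS]. Bi [B] treats stationary CBI processes by the same decomposition, and later work on CBI local times [MU, MPU] relies on [FUB].

Duhalde, Foucart and Ma [DFM] gave a second proof of the criterion for polarity of $0$, which is essentially part (i). They compute Laplace transforms of hitting times from eigenfunctions of the generator, using the absence of negative jumps and quasi-left-continuity. They do not treat part (ii). One could continue from their formula to (ii)(a) by proving that $0$ is regular and invoking the general theory of Markov local times [BG]. I know of no earlier proof of the whole theorem that avoids random covering.

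**What is new** is a direct proof of all parts of the theorem from one family of ordinary time integrals,

$$
A^\varepsilon_t=u(\varepsilon)\int_0^te^{-v_\varepsilon Y_s}\,ds .
$$

With this normalisation, changing $\varepsilon$ merely shifts time in the mean of the integrand. If $U(1)=\infty$, one inequality then shows that $\mathcal Z=\{0\}$. If $U(1)<\infty$, differences of means telescope, so $A^\varepsilon$ converges, and the inverse of the limit is the required subordinator.

Section 3 replaces all four stages above, including the results quoted from [FFS]. It also uses no generator, no hitting-time formula and no existence theorem for local times. The only facts about $Y$ that it needs are (1), càdlàg paths and the strong Markov property.

Several of the ideas have precedents.

- Controlling additive functionals in $L^2$ through their means goes back to Volkonskii [V] and Dynkin [D].
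- The inversion in Step 3 is the classical argument for inverse local times [BG, Chapter V].
- The eigenfunctions of [DFM] are, after a change of variable and up to constants, the Laplace transforms in $s$ of the functions $h_s$ below.
- Hong and Mytnik [HM] use second moments of other normalised occupation measures to bound the dimension of zero sets of Feller diffusions with time-dependent immigration.

No result from these works is assumed.

## 3. Proof

We work on the space of càdlàg paths, with shifts $\theta_t$ and the usual filtration $(\mathcal F_t)$. For $r\ge0$, define the stopping time

$$d_r=\inf\{s\ge r:Y_s=0\}.$$

By right-continuity, $Y_{d_r}=0$ when $d_r<\infty$.

For $s,\varepsilon>0$, put

$$
h_s(x)=u(s)e^{-xv_s},\qquad A^\varepsilon_t=\int_0^th_\varepsilon(Y_r)\,dr .
$$

Uniqueness for the differential equation gives $v_t(v_s)=v_{s+t}$. Hence (1) with $\lambda=v_s$ reads

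$$
\mathbb E_x\,h_s(Y_t)=u(s)\exp\Big(-xv_{s+t}-\int_s^{s+t}\Phi(v_r)\,dr\Big)=h_{s+t}(x). \tag{3}
$$

Integrating in time, we obtain

$$
\mathbb E_xA^\varepsilon_t=\int_\varepsilon^{t+\varepsilon}h_s(x)\,ds,
\qquad\text{and in particular}\qquad
\mathbb EA^\varepsilon_t=\int_\varepsilon^{t+\varepsilon}u(s)\,ds\le U(t). \tag{4}
$$

### Step 1. If $U(1)=\infty$, then $\mathcal Z=\{0\}$

Let $0<r<t$. On the event $\{d_r\le t\}$ we have $[d_r,d_r+1]\subset[r,t+1]$. The strong Markov property at $d_r$ and (4) give

$$
\mathbb P(d_r\le t)\int_\varepsilon^{1+\varepsilon}u(s)\,ds\;\le\;\mathbb E\big(A^\varepsilon_{t+1}-A^\varepsilon_r\big)\;\le\;(t+1)\,u(r).
$$

The integral on the left tends to $\infty$ as $\varepsilon\downarrow0$, so $\mathbb P(d_r\le t)=0$. Letting $r\downarrow0$ and $t\uparrow\infty$ gives $\mathcal Z=\{0\}$ a.s.

*From now on, assume that $U(1)<\infty$.* Then $U$ is finite and $U(0+)=0$.

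### Step 2. The integrals $A^\varepsilon$ converge

Fix $t>0$ and $0<\varepsilon<\delta$. Put $g=h_\varepsilon-h_\delta$ and $D=A^\varepsilon-A^\delta$. By (4), for all $x$ and $r$,

$$
\mathbb E_xD_r=\int_\varepsilon^\delta h_s(x)\,ds-\int_\varepsilon^\delta h_{r+s}(x)\,ds .
$$

Both integrands lie in $[0,u(s)]$, so $|\mathbb E_xD_r|\le U(\delta)$. By the Markov property, the càdlàg martingale $M_s=\mathbb E[D_t\mid\mathcal F_s]$ therefore satisfies

$$
|M_s-D_s|=|\mathbb E_{Y_s}D_{t-s}|\le U(\delta),\qquad s\le t.
$$

We have $D_t^2=2\int_0^t(D_t-D_s)\,g(Y_s)\,ds$. Conditioning the integrand on $\mathcal F_s$ and using $|g|\le h_\varepsilon+h_\delta$, we get

$$
\mathbb ED_t^2=2\,\mathbb E\int_0^t(M_s-D_s)\,g(Y_s)\,ds\le2U(\delta)\,\mathbb E\big(A^\varepsilon_t+A^\delta_t\big)\le4U(\delta)U(t).
$$

Doob's $L^2$ inequality for $M$ now yields

$$
\Big\|\sup_{s\le t}|A^\varepsilon_s-A^\delta_s|\Big\|_2\le U(\delta)+4\sqrt{U(\delta)U(t)}. \tag{5}
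$$

Choose $\varepsilon_n\downarrow0$ with $U(\varepsilon_n)\le4^{-n}$, and define $A_t=\liminf_nA^{\varepsilon_n}_t$ on every path. The bounds (5) for consecutive terms are summable. Hence $A^{\varepsilon_n}\to A$ uniformly on compact intervals, a.s. and in $L^2$.

It follows that $A$ is adapted and a.s. continuous and nondecreasing, with $A_0=0$. Passing to the limit in (4) and in the pathwise identity $A^\varepsilon_{s+t}=A^\varepsilon_s+A^\varepsilon_t\circ\theta_s$, we obtain

$$
\mathbb EA_t=U(t),\qquad\text{and a.s.}\quad A_{s+t}=A_s+A_t\circ\theta_s\quad\text{for all }s,t\ge0. \tag{6}
$$

### Step 3. Proof of (ii)(a) and the rest of (i)

Let

$$
\sigma_a=\inf\{t:A_t>a\}\quad(a\ge0),\qquad \mathcal R=\{t\ge0:A_{t+s}>A_t\text{ for all }s>0\}.
$$

Since $A$ is continuous, $A_{\sigma_a}=a$ and $\sigma_a\in\mathcal R$ whenever $\sigma_a<\infty$. Conversely, each $t\in\mathcal R$ equals $\sigma_{A_t}$. So $\mathcal R$ is the range of $\sigma$.

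*The process $Y$ vanishes on $\mathcal R$.* By concavity, $\Phi(z)/z$ is nonincreasing. By convexity, $\Psi(z)/z$ is nondecreasing, and Grey's condition forces it to tend to $\infty$. Thus $\Phi(z)/\Psi(z)\to0$ as $z\to\infty$. By (2), $\log u(\varepsilon)=o(v_\varepsilon)$ as $\varepsilon\downarrow0$, so $h_\varepsilon(x)\to0$ for every $x>0$.

If $Y_t>0$, right-continuity gives $x,\eta>0$ such that $Y\ge x$ on $[t,t+\eta]$. Then

$$A_{t+\eta}-A_t\le\eta\lim_nh_{\varepsilon_n}(x)=0,$$

so $t\notin\mathcal R$.

*The process $\sigma$ is a subordinator.* On $\{\sigma_a<\infty\}$ we have just seen that $Y_{\sigma_a}=0$, and (6) gives

$$\sigma_{a+a'}-\sigma_a=\sigma_{a'}\circ\theta_{\sigma_a},\qquad a'\ge0 .$$

By the strong Markov property, conditionally on $\{\sigma_a<\infty\}$ this increment is independent of $\mathcal F_{\sigma_a}$ and has the law of $\sigma_{a'}$.

Take $a=a'=0$. The increment is then $0$, and the conditioning event has positive probability because $\mathbb EA_1>0$. Therefore

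$$
\sigma_0=0\quad\text{a.s.},\qquad\text{that is,}\qquad\text{a.s. }A_t>0\text{ for all }t>0. \tag{7}
$$

Being also right-continuous and nondecreasing, $\sigma$ is a possibly killed subordinator. Write $\mathbb Ee^{-q\sigma_a}=e^{-aL(q)}$. The change of variable $a=A_t$ and (6) give

$$
\frac1{L(q)}=\mathbb E\int_0^\infty e^{-q\sigma_a}\,da=\mathbb E\int_0^\infty e^{-qt}\,dA_t=\int_0^\infty e^{-qt}u(t)\,dt .
$$

*The closure of $\mathcal R$ is $\mathcal Z$.* We have shown that $\mathcal R\subset\mathcal Z$. By (6), (7) and the strong Markov property, a.s. $d_r\in\mathcal R$ for every rational $r\ge0$ with $d_r<\infty$. If $Y_t=0$, then $r\le d_r\le t$ for every rational $r\in[0,t]$, so $t\in\overline{\mathcal R}$. Thus $\mathcal Z=\overline{\mathcal R}$, which proves (a).

By (7), a.s. $0<\sigma_a<\infty$ for all sufficiently small $a>0$. Hence $\mathcal Z\neq\{0\}$ a.s., which completes the proof of (i).

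### Step 4. Proof of (ii)(b)

Take $x=0$ in (3), divide by $u(s)$, and let $s\downarrow0$. Since $v_s\to\infty$, we get

$$
\mathbb P(Y_t=0)=\frac{u(t)}{u(0+)}=\exp\Big(-\int_0^t\Phi(v_s)\,ds\Big),\qquad t>0. \tag{8}
$$

By (2), $u(0+)<\infty$ if and only if $\int_{z_0}^\infty\Phi(z)/\Psi(z)\,dz<\infty$.

If $u(0+)<\infty$, bounded convergence gives $A_1=u(0+)\,\mathrm{Leb}\{t\le1:Y_t=0\}$. This is a.s. positive by (7).

If $u(0+)=\infty$, then $\{t:Y_t=0\}$ is a.s. Lebesgue-null by (8) and Fubini's theorem. Taking the closure adds only discontinuity times of $Y$, which are countable. So $\mathcal Z$ is a.s. null.

### Step 5. Proof of (ii)(c)

Put $\kappa=\Phi(\infty)\in[0,\infty]$. This is finite exactly when $\beta=0$ and $\nu_0$ is finite, that is, in the compound Poisson case.

By right-continuity, $Y$ vanishes on $[0,t]$ if and only if it vanishes at all the points $kt2^{-n}$ with $n\ge0$ and $0\le k\le2^n$. The Markov property and (8) give, for $t>0$,

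$$
\mathbb P\big(Y=0\text{ on }[0,t]\big)=\lim_{n\to\infty}\exp\Big(-2^n\int_0^{t2^{-n}}\Phi(v_s)\,ds\Big)=e^{-\kappa t}. \tag{9}
$$

Suppose that $\kappa=\infty$. By (9) and the Markov property, a.s. there are no rationals $r<r'$ with $Y=0$ on $[r,r']$. But $Y$ vanishes on every open interval contained in $\mathcal Z$, by right-continuity. So $\mathcal Z$ a.s. contains no interval of positive length.

If $\kappa=0$, then (9) gives $\mathcal Z=[0,\infty)$. Suppose finally that $0<\kappa<\infty$, and define

$$
S_0=0,\qquad T_n=\inf\{t\ge S_n:Y_t>0\},\qquad S_{n+1}=\inf\{t\ge T_n:Y_t=0\}.
$$

On $\{S_n<\infty\}$ we have $Y_{S_n}=0$. By (9) and the strong Markov property, $T_n-S_n$ is then exponential with rate $\kappa$, independently of $\mathcal F_{S_n}$. In particular it is positive, and

$$\mathbb Ee^{-S_{n+1}}\le\mathbb Ee^{-T_n}=\frac{\kappa}{1+\kappa}\,\mathbb Ee^{-S_n},$$

so $S_n\uparrow\infty$ a.s. Since $Y=0$ on $[S_n,T_n)$ and $Y>0$ on $(T_n,S_{n+1})$, we conclude that

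$$
\mathcal Z=\bigcup_{n:\,S_n<\infty}[S_n,T_n].
$$

This completes the proof of the theorem. $\qquad\blacksquare$

**Remark.** The proof constructs the subordinator explicitly from the path of $Y$, as the inverse of the local time $A$. Letting $\varepsilon=\varepsilon_n\to0$ in (5) also gives an approximation of this local time with an error bound. If $U(1)<\infty$, then for all $t,\delta>0$,

$$
\Big\|\sup_{s\le t}\Big|A_s-u(\delta)\int_0^se^{-v_\delta Y_r}\,dr\Big|\Big\|_2\le U(\delta)+4\sqrt{U(\delta)U(t)} .
$$
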